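# The High-SNR Capacity Region of the Two-Way Relay Channel with Unknown Channel Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian two-way relay channel when the source nodes do not know the channel gains. With known gains, compute-and-forward meets the cut-set bound as the signal-to-noise ratio $P$ grows. With unknown gains, the capacity has been known only to within a constant. We determine the capacity region up to a vanishing error, for rates within a constant of $\log P$ and arbitrary gains on the four links. The region lies strictly inside the cut-set bound, and it is achieved by random codebooks and a relay that decodes nothing. In the symmetric channel with unknown phase the capacity is $\log(P/2)+o(1)$, so not knowing the phase costs exactly 3 dB. The main step is a strong converse for arbitrary codes and relay mappings: the gain ratios at which a fixed pair of codebooks can beat the region are covered by a bounded number of discs of radius $P^{-1/2}$. We also find the limiting outage probability under slow fading, and the high-SNR sum capacity of a network with $J$ sources, $J$ relays and unknown phases.

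## I. Introduction

Physical layer network coding, or compute-and-forward, lets a relay remove noise by decoding a function of messages whose codewords have been added by the channel [2]. Its standard test case is the two-way relay channel, in which nodes A and B exchange messages through a relay and have no direct link. If A and B know the gains, they can align two lattice codes at the relay. In the symmetric complex channel with signal-to-noise ratio (SNR) $P$, each node then attains $\log(\frac12+P)$, against the cut-set bound $\log(1+P)$ [3]. The gap vanishes at high SNR for unequal gains as well [4].

When the gains are unknown to A and B, the relay must adapt instead. It adapts a symbolwise denoising map in [5] and the coefficients of an integer combination in [2]. Hern and Narayanan [1] use multilevel coding to enlarge the class of decodable functions, and ask which rates are universally achievable over a set of gains. Niesen and Whiting [6] show that the lattice scheme of [2] loses degrees of freedom for almost all gains. These results concern particular families of codes.

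The relay can also compress its observation without decoding [7], [8], or combine compression with analog forwarding [9]. For the symmetric channel with unknown phase, this places the capacity between $\log(P/2)$ and $\log(1+P)$. To our knowledge, it has been open whether any code can recover part of this last bit.

Existing converses do not answer the question. Compression is optimal in several networks whose relays are assumed not to know the codebooks [10], [11], but that assumption excludes compute-and-forward by definition. The improved cut-set bounds of [12], [13] treat a single source and known gains. The aligned images method [14] limits structured codes when the channel uncertainty is renewed at every channel use, and it is aimed at degrees of freedom. In finite-state compound networks, structured codes can keep an advantage even in degrees of freedom [15].

In this paper we close the gap at high SNR. The relay may know the codebooks and the gains, and may apply any mapping. We prove that, except near a bounded number of gain ratios, the sum of the two codewords has no structure at the scale of the noise. The bound on this number depends on neither the blocklength nor the SNR. A relay that receives such a signal cannot forward it accurately without also forwarding noise. The resulting outer bound is met by a form of the hybrid relaying of Minero, Lim and Kim [9]. The converse is the main contribution.

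Section II states the problem and Section III describes the scheme. Section IV gives the achievable rates, the converse and their consequences. Section V evaluates them, and Section VI concludes. The converse proofs are in the Appendix.

Logarithms are natural, and rates are in nats per complex channel use. Random variables are upper case, sets are calligraphic, and signals are vectors in $\mathbb C^n$. A *standard* Gaussian vector has independent $\mathcal{CN}(0,1)$ entries. For a pair $r=(r_A,r_B)$, we write $r\pm\epsilon$ for $(r_A\pm\epsilon,r_B\pm\epsilon)$.

## II. Problem Description

Communication has a multiple access stage followed by a broadcast stage, each of $n$ channel uses. There is no feedback during the first stage. Every transmitted vector has squared norm at most $nP$.

### A. Multiple Access Stage

Nodes A and B hold independent uniform messages $M_A$ and $M_B$ and send $X_A=x_A(M_A)$ and $X_B=x_B(M_B)$. The relay receives

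$$Y=h_AX_A+h_BX_B+Z, \tag{1}$$

where $h_A,h_B$ are nonzero complex gains and $Z$ is standard Gaussian.

### B. Adaptive Relaying and Broadcast Stage

The relay sends a function $X_R$ of $Y$. Node $k\in\{A,B\}$ receives

$$Y_k=\sqrt{g_k}\,X_R+Z_k, \tag{2}$$

where $g_k>0$ and $Z_k$ is standard Gaussian. It estimates the other message from $Y_k$ and its own message. The exchange succeeds if both estimates are correct.

We call $\gamma=(h_A,h_B,g_A,g_B)$ the *state* and $h_B/h_A$ its *ratio*. The relay mapping and the decoders may depend on the state, but the encoders $x_A,x_B$ may not. In a reciprocal channel $g_k=|h_k|^2$, so the relay learns the whole state from the first stage.

A rate pair is *universally achievable* over a set $\mathcal H$ of states if one sequence of encoder pairs allows an error probability that vanishes uniformly on $\mathcal H$. This is the notion of [1], without the requirement that the relay decode a function.

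We write the rates as

$$R_A=\log P+r_A,\qquad R_B=\log P+r_B \tag{3}$$

and call $r$ the *offset*. The largest sum rate and the largest common rate both have bounded offsets. We let $n\to\infty$ first and then $P\to\infty$. For $K\ge1$, let $\mathcal K$ be the set of states with $|h_A|^2,|h_B|^2,g_A,g_B\in[1/K,K]$.

## III. Proposed Scheme

The relay chooses parameters $a>0$ and $b\ge0$ according to the state. Put

$$q_A=a+bg_A,\qquad q_B=a+bg_B. \tag{4}$$

In effect, node $k$ will see $Y$ through added noise of variance $1/q_k$. The relaying principle is that of [9]. We give a version with a short analysis that is uniform in the state.

### A. Encoders

All codewords are drawn independently and uniformly from the ball of radius $\sqrt{nP}$.

### B. Hybrid Mapping at the Relay

By Rogers' theorem [16], there are lattices in $\mathbb R^{2n}$ whose cell volume is at least $e^{-o(n)}$ times the volume of their covering ball. Scale such a lattice to covering radius $\sqrt{n/a}$, shift it by a uniform vector from its cell, and call the result $\Lambda$.

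Let $\hat Y$ be the point of $\Lambda$ nearest to $Y$, and let $E=Y-\hat Y$. Then $E$ is uniform on the Voronoi cell and independent of the codewords and of $Z$. Its density is at most $e^{o(n)}$ times that of a Gaussian vector with variance $1/a$ per entry.

Give each $\lambda\in\Lambda$ an independent label $U(\lambda)$, uniform in the ball of radius $\sqrt{nP}-\sqrt{nb/a}$. The relay sends

$$X_R=U(\hat Y)+\sqrt b\,E. \tag{5}$$

### C. Decoding

We describe node A; node B is symmetric. Let $D(\lambda)=Y_A/\sqrt{g_A}-U(\lambda)$ and $\alpha=\sqrt b\,g_A/q_A$, and fix a small $\kappa>0$. Node A looks for the unique message $m$ such that some $\lambda\in\Lambda$ satisfies

$$\|D(\lambda)\|^2\le n(1+\kappa)\frac{q_A}{ag_A}, \tag{6}$$

$$\|\lambda+\alpha D(\lambda)-h_AX_A-h_Bx_B(m)\|^2\le n(1+\kappa)\Big(1+\frac1{q_A}\Big). \tag{7}$$

## IV. Achievable Information Rates

Let $\mathcal R(\gamma)$ be the set of offsets $r$ for which some $a,b\ge0$, not both zero, satisfy

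$$e^{r_A}\le\frac{\min\{|h_A|^2q_B,\ g_B\}}{1+q_B},\qquad e^{r_B}\le\frac{\min\{|h_B|^2q_A,\ g_A\}}{1+q_A}, \tag{8}$$

with $q_A,q_B$ as in (4). This set is closed, because the right sides tend to zero as $a+b$ tends to $0$ or $\infty$. The right sides are bounded away from the cut-set values $\min\{|h_A|^2,g_B\}$ and $\min\{|h_B|^2,g_A\}$.

### A. Rates of the Proposed Scheme

*Theorem 1:* Fix $K$, $r$ and $\epsilon>0$. For every sufficiently large $P$, there is a sequence of encoder pairs with rates (3) whose error probability vanishes uniformly over all $\gamma\in\mathcal K$ with $r+\epsilon\in\mathcal R(\gamma)$.

*Proof:* Take $a,b$ as in (8) for the offset $r+\epsilon$. They are bounded in terms of $K$ and $r$. Increase $a$ by $\epsilon/2$, after which (8) still holds for $r+\epsilon/2$. Choose $\kappa$ with $(1+\kappa)^3<e^{\epsilon/2}$. The constants below depend only on $K,r,\epsilon$.

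For the true message and $\lambda=\hat Y$, the vectors in (6) and (7) are

$$\sqrt bE+Z_A/\sqrt{g_A}\qquad\text{and}\qquad Z-E+\alpha\big(\sqrt bE+Z_A/\sqrt{g_A}\big).$$

If $E$ were Gaussian with variance $1/a$, they would be Gaussian with variances $q_A/(ag_A)$ and $1+1/q_A$. By the density bound on $E$, both tests are passed except with exponentially small probability.

A point $\lambda$ that passes both tests lies within $\sqrt n(|h_B|\sqrt P+C)$ of $h_AX_A$. Comparing volumes, there are at most $e^{o(n)}[a(|h_B|\sqrt P+C')^2]^n$ points of $\Lambda$ in this ball. For $\lambda\ne\hat Y$, the label $U(\lambda)$ is independent of $Y_A$, so (6) holds with probability at most

$$\left[\frac{(1+\kappa)q_A}{ag_A(\sqrt P-\sqrt{b/a})^2}\right]^n.$$

A wrong codeword is independent of all these variables. For each $\lambda$ it satisfies (7) with probability at most $[(1+\kappa)(1+1/q_A)/(|h_B|^2P)]^n$. For large $P$, the expected number of wrong messages that pass is therefore at most

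$$e^{nr_B+o(n)}\left[\frac{(1+\kappa)(1+q_A)}{|h_B|^2q_A}\right]^n\left(1+\left[\frac{(1+\kappa)^2|h_B|^2q_A}{g_A}\right]^n\right).$$

By (8) this is exponentially small, uniformly in $\gamma$.

Finally, take a $1/n$-net of the states in question. It has $O(n^6)$ points, so some encoder pair has exponentially small error at all of them. At each net point, fix a good shift and good labels. At any other state, use the relay mapping and decoders of the nearest net point. The means in (1) and (2) change by $O(\sqrt{P/n})$ in norm, and hence the error probability changes by $O(\sqrt{P/n})$. ∎

### B. Converse for Arbitrary Codes

The next theorem is the main result.

*Theorem 2:* Fix $K$, $r$ and $\epsilon>0$. There is an integer $N=N(K,r,\epsilon)$ such that the following holds for every $P\ge1$, every $n\ge n_0(K,r,\epsilon,P)$, and every encoder pair with rates at least (3).

Call $\gamma\in\mathcal K$ *exceptional* if $r-\epsilon\notin\mathcal R(\gamma)$ and yet some relay mapping and decoders succeed at $\gamma$ with probability at least $\epsilon$. Then the ratios of all exceptional states are covered by $N$ discs of radius $P^{-1/2}$.

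*Proof:* The Appendix contains the full proof, which has three parts.

First, suppose that $X_A+zX_B$ has structure at the scale of the noise. Given a fine observation of $X_A+z_0X_B$, this becomes structure of $X_B$ at scale $1/|z-z_0|$. Structure at separated scales consumes separate amounts of entropy, and codes with rates (3) have only a constant amount to spare. Any large set of ratios contains points at many separated distances from some $z_0$. So one of these ratios has almost no structure.

Second, at that ratio the noise $Z$ is close to a Gaussian vector independent of $Y$. Write the information that $Y_A$ carries about the relay's noise as $\log(1+q_A)$. An entropy power argument shows that $Y_A$ is then worth no more than $Y$ observed in noise of variance $1/q_A$. The same information also uses up downlink capacity. These two facts give the two terms of each minimum in (8).

Third, both nodes listen to the same relay signal, which forces $q_A$ and $q_B$ to have the form (4). ∎

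### C. Universally Achievable Rates and Outage

*Theorem 3:*

(a) Let $\mathcal H$ be a compact set of states in which every nonempty relatively open subset contains infinitely many ratios. Let $\mathcal R(\mathcal H)=\bigcap_{\gamma\in\mathcal H}\mathcal R(\gamma)$. If $r$ is interior to $\mathcal R(\mathcal H)$, the rates (3) are universally achievable for all large $P$. If $r\notin\mathcal R(\mathcal H)$ and $\epsilon>0$, then for all large $P$, every sufficiently long code has success probability below $\epsilon$ at some state of $\mathcal H$.

(b) Let the state $\Gamma$ be random and constant over the block, with a ratio whose law has no atoms. Suppose $\Pr\{r\in\partial\mathcal R(\Gamma)\}=0$. Take the smallest average error probability at rates (3), and then its upper or lower limit in $n$. As $P\to\infty$, both limits converge to

$$\Pr\{r\notin\mathcal R(\Gamma)\}.$$

Part (a) applies, for example, whenever $\mathcal H$ is invariant under rotation of the phase of $h_B$. Part (b) includes Rayleigh and Rician fading.

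*Proof:* (a) Achievability is Theorem 1. Suppose $r\notin\mathcal R(\gamma_0)$ for some $\gamma_0\in\mathcal H$. Changing the four power gains by factors between $e^{-t}$ and $e^t$ changes the right sides of (8) by factors between $e^{-3t}$ and $e^{3t}$. Since $\mathcal R(\gamma_0)$ is closed, for small $\epsilon$ we have $r-\epsilon\notin\mathcal R(\gamma)$ throughout a neighborhood of $\gamma_0$.

Choose $N+1$ states of $\mathcal H$ with distinct ratios in this neighborhood. For large $P$ these ratios are more than $2P^{-1/2}$ apart, so by Theorem 2 the states cannot all be exceptional.

(b) By Theorem 1, the upper limit of the error probability is, for large $P$, at most

$$\Pr\{\Gamma\notin\mathcal K\}+\Pr\{r+\epsilon\notin\mathcal R(\Gamma)\}.$$

By Theorem 2, the success probability of every long code is at most

$$\Pr\{\Gamma\notin\mathcal K\}+\Pr\{r-\epsilon\in\mathcal R(\Gamma)\}+\epsilon+N\mu(P),$$

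where $\mu(P)$ is the supremum of the probability that the ratio lies in a disc of radius $P^{-1/2}$. Since there are no atoms, $\mu(P)\to0$. Let $P\to\infty$, and then $\epsilon\to0$ and $K\to\infty$. ∎

### D. Networks with Several Relays

The same argument applies to a network in which $J$ relays serve $J$ sources, as in [2], [6]. Relay $m$ receives

$$Y_m=\sum_{k=1}^JH_{mk}e^{j\theta_k}X_k+Z_m$$

and has a noiseless link of rate $\log P+c_m$ to a decoder that wants all messages. The relays and the decoder know the phases $\theta_k$, and the sources do not.

*Theorem 4:* Let $\mathbf H$ be nonsingular, with at least two nonzero entries in each row. Let $\mathbf H_{\mathcal S}$ consist of the rows in $\mathcal S$, and put

$$f_q(\mathcal S)=\log\det(\mathbf H_{\mathcal S}\mathbf H_{\mathcal S}^*)+\sum_{m\in\mathcal S}\log q_m+\sum_{m\notin\mathcal S}c_m .$$

The largest sum rate that is universally achievable over all phases is

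$$J\log P+\max_{q_1,\dots,q_J>0}\Big[\min_{\mathcal S\subseteq\{1,\dots,J\}}f_q(\mathcal S)-\sum_m\log(1+q_m)\Big]+o(1). \tag{9}$$

It is attained by compress-and-forward with Gaussian codebooks.

The proof is in Part F of the Appendix.

## V. Numerical Results

### A. Unknown Phase

Let $h_A=g_A=g_B=1$ and $h_B=e^{j\theta}$. The uplink is then the one evaluated in [1], with no restriction on the constellation. Both bounds in (8) are largest at $q_A=q_B=1$, which gives $r_A,r_B\le-\log2$.

Let the set of possible phases depend on $P$, and suppose that the number of discs of radius $P^{-1/2}$ needed to cover it tends to infinity. By Theorems 1 and 2, the largest universally achievable common rate is

$$\log(P/2)+o(1).$$

This applies to the whole circle, to any fixed infinite set of phases, and to the grids of [1] as their size grows. It also applies to an arc of length $\ell$ with $\ell\sqrt P\to\infty$.

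The radius $P^{-1/2}$ is sharp. The lattice scheme of [2] with coefficients $(1,1)$ achieves

$$\log\frac{1+2P}{2+P|1-e^{j\theta}|^2}.$$

On an arc about $0$ with $\ell\sqrt P\to0$, this is $\log P+o(1)$. So the full gain of compute-and-forward is available when the phase error is much smaller than $P^{-1/2}$, and none of it is available when the error is much larger.

### B. Reciprocal Channels

Let $g_k=|h_k|^2$, with unknown phases and $t=|h_B|/|h_A|\le1$. From (8) and (4),

$$e^{r_A}\le\frac{g_B}{1+q_B},\qquad e^{r_B}\le\frac{g_B}{1+1/q_A},\qquad \frac{q_B}{q_A}\ge t^2 .$$

Hence $\max\{q_B,1/q_A\}\ge t$. The choice $a=0$, $b=1/\sqrt{g_Ag_B}$ gives $q_B=1/q_A=t$ and meets both rate bounds. The largest common rate is therefore

$$\log\frac{|h_B|^2P}{1+t}+o(1).$$

Relative to the cut-set bound, this is a loss of a factor $1+t$ in SNR. Purely digital compression, which is the case $b=0$, loses a factor $2$. Amplify-and-forward loses $2+t^2$. The table gives these limiting losses.

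| $t$ | Capacity | Digital compression | Amplify-and-forward |
|---|---|---|---|
| 1 | 3.01 dB | 3.01 dB | 4.77 dB |
| 1/2 | 1.76 dB | 3.01 dB | 3.52 dB |
| 1/4 | 0.97 dB | 3.01 dB | 3.14 dB |
| 1/10 | 0.41 dB | 3.01 dB | 3.03 dB |

## VI. Concluding Remarks

We have determined the high-SNR limit of the capacity region, and of the outage probability, for two-way relaying when the sources do not know the gains. However flexible the relay is, a fixed pair of codebooks can beat hybrid compression by a fixed margin only near a bounded number of gain ratios.

The results are asymptotic. The proof guarantees only slow convergence in $P$, so it does not rule out useful gains from schemes such as [1] at moderate SNR. The exact capacity at finite SNR remains open, as does the extension of Theorem 4 to more relays than sources.

## Appendix: Proofs of Theorems 2 and 4

### A. Additional Notation

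The symbols $\mathsf H$, $\mathsf I$ and $\mathsf h$ denote entropy, mutual information and differential entropy divided by $n$. We subtract $\log\pi e$ from $\mathsf h$ for each vector argument. Thus $\mathsf h(X)\le\log(\mathbb E\|X\|^2/n)$, with equality for white Gaussian $X$. Vectors named $G,G',G_0,\dots$ are standard Gaussian, and independent of everything else unless stated otherwise.

We use two published inequalities.

* *Conditional entropy power inequality* [18]. If $G$ is independent of $(Y,O)$, then $e^{\mathsf h(Y+\sqrt tG|O)}\ge e^{\mathsf h(Y|O)}+t$.
* *Talagrand's inequality* [19]. Let $\phi$ be the standard Gaussian law on $\mathbb C^n$. A vector $Z$ with law $\mu$ can be coupled with $G\sim\phi$ so that $\mathbb E\|Z-G\|^2\le D(\mu\|\phi)$.

### B. Distribution of the Received Signal

The first lemma is the central step. Dividing entropy among scales is a familiar device in fractal geometry; see [20]. Here it gives a bound that is independent of the dimension.

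*Lemma 1:* Given $K\ge1$, $T\ge2$, $\Delta\ge0$ and $\delta>0$, there is an integer $N_1$ with the following property for all $n$ and all $P\ge1$. Let $X_A,X_B$ be jointly distributed, with $\mathbb E\|X_k\|^2\le nP$ and

$$\mathsf I\big(X_A,X_B;\sqrt KX_A+G,\ \sqrt KX_B+G'\big)\ge2\log P-\Delta. \tag{10}$$

Put $S_z=X_A+zX_B$ and

$$\rho(z)=\mathsf h\big(S_z+\sqrt T\,G\big)-\mathsf h\big(S_z+G/\sqrt T\big).$$

Then any $N_1$ points of the disc $|z|\le K$ with pairwise distances at least $P^{-1/2}$ include one with $\rho(z)\le\delta$.

*Proof:* Fix $z_0$ with $|z_0|\le K$, and define

$$O=S_{z_0}+G_0/\sqrt{2T},\qquad \psi(\tau)=\mathsf h\big(X_B+\sqrt\tau\,G\mid O\big).$$

The function $\psi$ is nondecreasing.

*Step 1: $\rho(z)$ is at most an increment of $\psi$.* Let $d=|z-z_0|>0$ and $s=T-1/T$. The vector

$$F=O+(z-z_0)X_B+G/\sqrt{2T}$$

has the law of $S_z+G/\sqrt T$. Since $G'$ is independent of $O$,

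$$\rho(z)=\mathsf I(G';F+\sqrt sG')\le\mathsf I(G';F+\sqrt sG'\mid O)=\mathsf h(F+\sqrt sG'\mid O)-\mathsf h(F\mid O).$$

In both entropies, subtract $O$ and divide by $z-z_0$. This gives

$$\rho(z)\le\psi\Big(\frac T{d^2}\Big)-\psi\Big(\frac1{2Td^2}\Big). \tag{11}$$

*Step 2: the total increase of $\psi$ is bounded.* If $P^{-1/2}\le d\le2K$, both arguments in (11) lie in $[\tau_0,TP]$, where $\tau_0=1/(8TK^2)$. At the upper end,

$$\psi(TP)\le\log P+\log(1+T).$$

At the lower end,

$$\psi(\tau_0)=\mathsf h\big(O,\ X_B+\sqrt{\tau_0}G\big)-\mathsf h(O).$$

In the joint entropy, subtract $z_0$ times the second vector from the first. The result is $(X_A,X_B)$ plus independent Gaussian noise. The $2\times2$ covariance of this noise has determinant $c=\tau_0/(2T)$ and trace at most $1$, so it dominates $c$ times the identity. Since $c\le1/K$, (10) gives

$$\mathsf h\big(O,X_B+\sqrt{\tau_0}G\big)\ge\mathsf h\big(X_A+\sqrt cG,\ X_B+\sqrt cG'\big)\ge2\log P-\Delta+2\log c .$$

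Also $\mathsf h(O)\le\log P+\log((1+K)^2+1)$. Therefore

$$\psi(TP)-\psi(\tau_0)\le C_1, \tag{12}$$

where $C_1$ depends only on $K,T,\Delta$.

*Step 3: a large set contains separated scales.* A planar set of diameter $d$ lies in a square of side $d$. It can therefore be split into at most $(7T)^2$ parts of diameter at most $d/(4T)$.

Let $k=\lceil C_1/\delta\rceil$ and $N_1\ge2(7T)^{2k}$. Start with the given points and repeatedly keep the most populous part. This produces sets $\mathcal Z_1\supset\dots\supset\mathcal Z_k$, each with at least two points, whose diameters satisfy $d_{i+1}\le d_i/(4T)$.

Choose $z_0\in\mathcal Z_k$, and let $z_i$ be a point of $\mathcal Z_i$ farthest from $z_0$. Then $d_i/2\le|z_i-z_0|\le d_i$, so

$$|z_{i+1}-z_0|\le|z_i-z_0|/(2T).$$

The $k$ intervals between the arguments in (11) are thus disjoint. By (12), $\sum_i\rho(z_i)\le C_1$, so some $\rho(z_i)\le\delta$. ∎

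### C. Information Forwarded by the Relay

The next lemma is related to Courtade's strong entropy power inequality [21]. We need a form in which the noise is only approximately Gaussian and may depend on the messages. Using a transport bound to compare entropies follows Polyanskiy and Wu [22].

*Lemma 2:* Let $M$ take finitely many values, let $S$ be a function of $M$, and let $Y=S+Z$. Suppose that, for some $0<\omega\le1$:

1. $\mathsf h(Z|M)\ge-\omega$;
2. there is a standard Gaussian $G$, independent of $Y$ but not necessarily of $Z$, with $\mathbb E\|Z-G\|^2\le n\omega^2$.

Let $W$ be the output of any channel with input $Y$, and suppose $\eta=\mathsf I(Y;W|M)$ is finite. Let $V=Y+\sqrt L\,G'$ with $L\ge1$. Then, for an absolute constant $C$,

$$e^{\mathsf I(M;W|V)}\le L\Big[1-e^{-\eta}+C\big(\omega^{2/3}+1/L\big)\Big]. \tag{13}$$

*Proof:* Note that $\mathbb E\|Z\|^2\le n(1+\omega)^2\le4n$. Put $O=(W,V)$, $\zeta=\mathsf I(M;Y|O)$ and $u=\mathsf h(Y|O)$. We generate $O$ from $Y$ with fresh randomness, so $G$ is independent of $(Y,O)$.

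Since $\mathsf h(Y)\le\mathsf h(V)$,

$$\mathsf I(M;Y|V)=\mathsf h(Y)-\mathsf h(V)+\mathsf h(V|M)-\mathsf h(Z|M)\le\log(L+4)+\omega .$$

Therefore

$$\mathsf I(M;W|V)=\mathsf I(M;Y|V)-\zeta\le\log(L+4)+\omega-\zeta. \tag{14}$$

Next, $W$ and $V$ are independent given $Y$, so $\mathsf I(Y;O|M)\le\eta+4/L$. Hence

$$u=\zeta+\mathsf h(Y|M)-\mathsf I(Y;O|M)\ge\zeta-\omega-\eta-4/L. \tag{15}$$

It remains to bound $\zeta$ below in terms of $u$. Put $\nu=\omega^{2/3}$ and $E=Z-G$, and let

$$F_1=S+\sqrt\nu\,G_1,\qquad F_2=E+\nu G_2 .$$

The vector $F_1-Y$ has power at most $(1+\omega)^2+\nu\le e^{3\nu}$. Thus

$$\zeta\ge\mathsf I(F_1;Y|O)\ge\mathsf h(F_1|O)-3\nu .$$

By data processing, and since $\omega^2/\nu^2=\nu$,

$$\begin{aligned}\mathsf h(F_1+F_2|O)-\log(\nu+\nu^2)&=\mathsf I(S,E;F_1+F_2|O)\\&\le\mathsf I(S,E;F_1,F_2|O)\\&\le\mathsf h(F_1|O)-\log\nu+\log(1+\nu).\end{aligned}$$

So $\mathsf h(F_1|O)\ge\mathsf h(F_1+F_2|O)-2\nu$.

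Now $F_1+F_2=Y-G+\sqrt\nu G_1+\nu G_2$. This is $Y$ plus Gaussian noise of variance at least $1$, independent of $(Y,O)$. The entropy power inequality gives $\mathsf h(F_1+F_2|O)\ge\log(1+e^u)$. Combining the last three bounds,

$$\zeta\ge\log(1+e^u)-5\nu .$$

With (15), this yields $e^{-\zeta}\le e^{5\nu}-e^{-\eta-\omega-4/L}$. Substitution in (14) proves (13). ∎

### D. Decoding with Small Success Probability

The following replacement for Fano's inequality uses the variance argument of [23].

*Lemma 3:* Let $M,M'$ take finitely many values, let $\|X\|^2\le nQ$, and let $Y=X+G$. Suppose a possibly randomized decoder $\hat M(M',Y)$ satisfies $\Pr\{\hat M=M\mid M,M',X\}\ge\beta$ almost surely. Then

$$n\,\mathsf H(M|M',Y)\le4\sqrt{nQ/\beta}+\log(2/\beta).$$

*Proof:* Let $\ell=-\log p(M|M',Y)$. Its gradient in $y$ is $2(\mathbb E[X|m',y]-\mathbb E[X|m,m',y])$, which has norm at most $4\sqrt{nQ}$. Each real noise coordinate has variance $1/2$. By the Gaussian Poincaré inequality, the variance of $\ell$ given $(M,M',X)$ is at most $8nQ$.

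Let $\bar\ell$ be the corresponding conditional mean, and put $t=4\sqrt{nQ/\beta}$. By Chebyshev's inequality, with conditional probability at least $\beta/2$ the decoder is correct and $\ell\ge\bar\ell-t$. Summing over $m$ for each $(m',y)$ shows that $\mathbb E[e^\ell\mathbf 1\{\hat M=M\}]\le1$. Hence $(\beta/2)\,\mathbb Ee^{\bar\ell-t}\le1$, and Jensen's inequality finishes the proof. ∎

### E. Proof of Theorem 2

Let $0<\omega\le1$ be small and $P_0$ large. Both are fixed in Step 5 in terms of $K,r,\epsilon$ alone. Take $N_1$ from Lemma 1 with

$$\sigma=\omega^2/36,\qquad T=K/\sigma,\qquad \delta=\epsilon\omega^2/64,\qquad \Delta=|r_A|+|r_B|+1 .$$

Choose $N\ge4N_1/\epsilon$ so large that $N$ discs of radius $P_0^{-1/2}$ cover $|z|\le K$. The claim is then trivial for $P\le P_0$.

Fix $P>P_0$ and suppose the claim fails. There are then $N$ exceptional states whose ratios are pairwise at least $P^{-1/2}$ apart. Fix a relay mapping and decoders with success probability at least $\epsilon$ for each. Write $M=(M_A,M_B)$. Below, $o(1)$ refers to $n\to\infty$ and is uniform over codes and states.

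*Step 1: a common set of messages.* For the $i$th state, let $\mathcal M_i$ be the set of message pairs with conditional success probability at least $\epsilon/2$. Each $\mathcal M_i$ has probability at least $\epsilon/2$. So with probability at least $\epsilon/4$, the pair $M$ lies in at least $\epsilon N/4\ge N_1$ of these sets.

It follows that there is an index set $\mathcal J$ with $|\mathcal J|\ge N_1$ such that $\mathcal M=\bigcap_{i\in\mathcal J}\mathcal M_i$ has probability at least $2^{-N}\epsilon/4$. From now on, let $M$ be uniform on $\mathcal M$.

Any law of $M$ whose density relative to the original uniform law is bounded independently of $n$ satisfies

$$\mathsf H(M_B|M_A)\ge R_B-o(1),\qquad \mathsf H(M_A|M_B)\ge R_A-o(1). \tag{16}$$

*Step 2: choosing a state.* Put $O_A=\sqrt KX_A+G$ and $O_B=\sqrt KX_B+G'$. Take any state in $\mathcal J$. From $M_A$ and $O_B$ one can simulate (1), the relay, and node A. This recovers $M_B$ with probability at least $\epsilon/2$ for every pair in $\mathcal M$.

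Lemma 3 and (16) give $\mathsf I(M_B;O_B|M_A)\ge R_B-o(1)$, and likewise with A and B exchanged. Since $M_B-M_A-O_A$ is a Markov chain,

$$\begin{aligned}\mathsf I(M;O_A,O_B)&\ge\mathsf I(M_A;O_A)+\mathsf I(M_B;O_B|M_A)\\&\ge\mathsf I(M_A;O_A|M_B)+\mathsf I(M_B;O_B|M_A).\end{aligned}$$

Thus (10) holds for large $n$. By Lemma 1, some state $\gamma$ in $\mathcal J$ has $\rho(h_B/h_A)\le\delta$. Fix this state.

Let $S=h_AX_A+h_BX_B$, and write $Z=\sqrt\sigma Z_1+\sqrt{1-\sigma}Z_2$ with independent standard Gaussians $Z_1,Z_2$. After division by $h_A$, the noise variances $\sigma$ and $1$ both fall in $[1/T,T]$. Therefore

$$\mathsf I(Z_2;Y)=\mathsf h(S+Z)-\mathsf h(S+\sqrt\sigma Z_1)\le\delta. \tag{17}$$

*Step 3: a change of measure.* We condition on an event, in the manner of [24]. Let $\mathcal E$ be the event that the conditional success probability given $(M,Z)$ is at least $\epsilon/4$. Then $\Pr\{\mathcal E\}\ge\epsilon/4$.

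Let $\tilde p$ be the law conditioned on $\mathcal E$. By (17) and the nonnegativity of divergence on $\mathcal E^c$,

$$\Pr\{\mathcal E\}\,D\big(\tilde p_{Z_2|Y}\,\|\,\phi\mid\tilde p_Y\big)\le n\,\mathsf I(Z_2;Y,\mathbf 1_{\mathcal E})\le n\delta+\log2. \tag{18}$$

All remaining calculations use $\tilde p$. The downlink noises are unaffected by the conditioning, and (16) still holds.

We now check the hypotheses of Lemma 2. The squared norm of a standard Gaussian vector has variance $n$. By Cauchy–Schwarz, each of $Z,Z_1,Z_2$ has expected squared norm $n+O(\sqrt n)$ under $\tilde p$. Also $D(\tilde p_{Z|M}\|\phi\mid\tilde p_M)\le\log(4/\epsilon)$. These facts give $\mathsf h(Z|M)\ge-o(1)$.

Apply Talagrand's inequality for each value of $Y$. By (18), this produces a standard Gaussian $G$, independent of $Y$, with

$$\mathbb E\|Z_2-G\|^2/n\le4\delta/\epsilon+o(1).$$

By the triangle inequality,

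$$\sqrt{\mathbb E\|Z-G\|^2/n}\le2\sqrt\sigma+2\sqrt{\delta/\epsilon}+o(1)<\omega .$$

So Lemma 2 applies for large $n$.

*Step 4: the rate bounds.* Define $q_A,q_B\ge0$ by

$$\log(1+q_k)=\mathsf I(Y;Y_k|M)=\mathsf h(Y_k|M).$$

On $\mathcal E$, node A succeeds with probability at least $\epsilon/4$ given $(M,X_R)$. Lemma 3 and (16) give

$$R_B\le\mathsf I(M_B;Y_A|M_A)+o(1).$$

We bound this information in two ways. First,

$$\mathsf I(M_B;Y_A|M_A)=\mathsf h(Y_A|M_A)-\mathsf h(Y_A|M)\le\log\frac{1+g_AP}{1+q_A}.$$

Second, with $L=\sqrt P$ and $V=Y+\sqrt LG'$,

$$\mathsf I(M_B;Y_A|M_A)\le\mathsf I(M_B;V|M_A)+\mathsf I(M;Y_A|V).$$

The first term on the right is at most $\log\big([(|h_B|\sqrt P+2)^2+L]/L\big)$. The second is bounded by (13), with $1-e^{-\eta}=q_A/(1+q_A)$. Together these give

$$e^{r_B}\le\frac{\min\{|h_B|^2q_A,\ g_A\}}{1+q_A}+C_K\big(\omega^{2/3}+P^{-1/2}\big)+o(1), \tag{19}$$

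where $C_K$ depends only on $K$. The same holds with A and B exchanged.

*Step 5: the broadcast constraint.* Suppose $g_A\ge g_B$; the other case is symmetric. Degradedness gives $q_A\ge q_B$. As in [18], apply the entropy power inequality to $Y_A/\sqrt{g_A}$ given $M$:

$$\frac{1+q_B}{g_B}\ge\frac{1+q_A}{g_A}+\frac1{g_B}-\frac1{g_A}.$$

That is, $q_B/g_B\ge q_A/g_A$. If $g_A>g_B$, then (4) holds with the nonnegative numbers

$$a=\frac{q_Bg_A-q_Ag_B}{g_A-g_B},\qquad b=\frac{q_A-q_B}{g_A-g_B}.$$

If $g_A=g_B$, then $q_A=q_B$ and we take $b=0$.

Finally, fix $\omega$ and $P_0$ so that

$$C_K\big(\omega^{2/3}+P_0^{-1/2}\big)<\tfrac12(1-e^{-\epsilon})\min\{e^{r_A},e^{r_B}\}.$$

For large $n$, (19) and its counterpart show that $r-\epsilon\in\mathcal R(\gamma)$. This contradicts the fact that $\gamma$ is exceptional. ∎

### F. Proof of Theorem 4

*Achievability.* The bracket in (9) tends to $-\infty$ if any $q_m$ tends to $0$ or $\infty$, so the maximum is attained. At a maximizer, every $m$ belongs to some set that minimizes $f_q$. Otherwise a slight decrease of $q_m$ would increase the bracket. Since $f_q$ is submodular, a union of minimizers is a minimizer. Hence the full set minimizes $f_q$.

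Take Gaussian inputs and scalar test channels $\hat Y_m=Y_m+G_m/\sqrt{q_m}$. Distributed Wyner–Ziv compression with Gaussian codebooks achieves every sum rate below $I(X;\hat Y)$, provided that

$$I(Y_{\mathcal S^c};\hat Y_{\mathcal S^c}\mid\hat Y_{\mathcal S})<\sum_{m\notin\mathcal S}(\log P+c_m)$$

for every proper subset $\mathcal S$ [10], [17]. As $P\to\infty$, the left side minus the right side tends to $f_q(\{1,\dots,J\})-f_q(\mathcal S)\le0$. An arbitrarily small decrease of every $q_m$ makes these inequalities strict. The sum rate is

$$I(X;\hat Y)=J\log P+\log\det(\mathbf H\mathbf H^*)+\sum_m\log\frac{q_m}{1+q_m}+o(1),$$

which is (9).

The ensemble error probability does not depend on the phases. Using many independently drawn inner codes under an outer error-correcting code makes it exponentially small, at an arbitrarily small cost in rate. The net argument of Theorem 1 then gives one set of encoders for all phases.

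*Converse.* We may assume that the sum rate is at least $J\log P-O(1)$. By Fano's inequality,

$$R_k-o(1)\le\mathsf I(X_k;\|\mathbf h_k\|X_k+G)\le\log P+O(1),$$

where $\mathbf h_k$ is column $k$ of $\mathbf H$. Hence each of these informations is at least $\log P-O(1)$.

Fix a relay $m$ and two sources $k,k'$ that it hears. Fix all phases except $\theta_k$, and let $s=\sum_i|H_{mi}|$. Apply Lemma 1 to

$$X_A=\frac1s\sum_{i\ne k}H_{mi}e^{j\theta_i}X_i,\qquad X_B=\frac1sH_{mk}X_k .$$

These vectors are independent, and $X_A$ contains a nonzero multiple of $X_{k'}$ as an independent summand. So (10) holds with $K$ and $\Delta$ independent of $P$.

For fixed $T$ and $\delta$, the values of $\theta_k$ with $\rho(e^{j\theta_k})>\delta$ therefore have measure $O(P^{-1/2})$. By Fubini's theorem and a union bound, for large $P$ some choice of all the phases gives $\rho\le\delta$ at every relay. Given $\omega$, take $T$ large and $\delta$ small. Then (17) and Talagrand's inequality show that Lemma 2 applies at every relay. No conditioning is needed here.

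Let $M$ denote all the messages and $W_m$ the output of relay $m$. Put $\log(1+q_m)=\mathsf H(W_m|M)$ and $V_m=Y_m+P^{1/4}G_m$. The pairs $(W_m,V_m)$ are independent given $M$. For every $\mathcal S$, Fano's inequality gives

$$\sum_kR_k-o(1)\le\mathsf I(M;V_{\mathcal S})+\sum_{m\in\mathcal S}\mathsf I(M;W_m|V_m)+\sum_{m\notin\mathcal S}\big[\log P+c_m-\log(1+q_m)\big].$$

Since the inputs are independent, the first term is at most $\log\det(\mathbf I+\sqrt P\,\mathbf H_{\mathcal S}\mathbf H_{\mathcal S}^*)$. By (13) with $L=\sqrt P$, each term of the first sum is at most

$$\tfrac12\log P+\log\Big[\frac{q_m}{1+q_m}+C\big(\omega^{2/3}+P^{-1/2}\big)\Big].$$

For small $\omega$ and large $P$, the case $\mathcal S=\{1,\dots,J\}$ keeps every $q_m$ bounded away from zero. Letting $n\to\infty$, then $P\to\infty$, and then $\omega\to0$ gives (9). ∎

## References

[1] B. Hern and K. Narayanan, "Multilevel coding schemes for compute-and-forward with flexible decoding," arXiv:1112.2690, 2011.

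[2] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, 2011.

[3] M. P. Wilson, K. Narayanan, H. D. Pfister, and A. Sprintson, "Joint physical layer coding and network coding for bidirectional relaying," *IEEE Trans. Inf. Theory*, 2010.

[4] W. Nam, S.-Y. Chung, and Y. H. Lee, "Capacity of the Gaussian two-way relay channel to within 1/2 bit," *IEEE Trans. Inf. Theory*, 2010.

[5] T. Koike-Akino, P. Popovski, and V. Tarokh, "Optimized constellations for two-way wireless relaying with physical network coding," *IEEE J. Sel. Areas Commun.*, 2009.

[6] U. Niesen and P. Whiting, "The degrees of freedom of compute-and-forward," *IEEE Trans. Inf. Theory*, 2012.

[7] D. Gündüz, E. Tuncel, and J. Nayak, "Rate regions for the separated two-way relay channel," *Proc. Allerton Conf.*, 2008.

[8] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, 2011.

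[9] P. Minero, S. H. Lim, and Y.-H. Kim, "A unified approach to hybrid coding," *IEEE Trans. Inf. Theory*, 2015.

[10] A. Sanderovich, S. Shamai, Y. Steinberg, and G. Kramer, "Communication via decentralized processing," *IEEE Trans. Inf. Theory*, 2008.

[11] I. E. Aguerri, A. Zaidi, G. Caire, and S. Shamai, "On the capacity of cloud radio access networks with oblivious relaying," *IEEE Trans. Inf. Theory*, 2019.

[12] X. Wu, L. P. Barnes, and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," *IEEE Trans. Inf. Theory*, 2019.

[13] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," *IEEE Trans. Inf. Theory*, 2022.

[14] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, 2016.

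[15] T. Gou, S. A. Jafar, and C. Wang, "On the degrees of freedom of finite state compound wireless networks," *IEEE Trans. Inf. Theory*, 2011.

[16] C. A. Rogers, "Lattice coverings of space," *Mathematika*, 1959.

[17] Y. Zhou, Y. Xu, W. Yu, and J. Chen, "On the optimal fronthaul compression and decoding strategies for uplink cloud radio access networks," *IEEE Trans. Inf. Theory*, 2016.

[18] P. Bergmans, "A simple converse for broadcast channels with additive white Gaussian noise," *IEEE Trans. Inf. Theory*, 1974.

[19] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.

[20] M. Hochman, "On self-similar sets with overlaps and inverse theorems for entropy," *Ann. of Math.*, 2014.

[21] T. A. Courtade, "A strong entropy power inequality," *IEEE Trans. Inf. Theory*, 2018.

[22] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

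[23] Y. Polyanskiy and S. Verdú, "Empirical distribution of good channel codes with nonvanishing error probability," *IEEE Trans. Inf. Theory*, 2014.

[24] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," *IEEE Trans. Inf. Theory*, 2020.
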